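# Which central Pultr functors have right adjoints?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foniok and Tardif asked which central Pultr functors have a right adjoint in the homomorphism order, both for graphs and for digraphs. For graphs we give a complete classification: apart from trivial functors, only the odd walk powers occur. For digraphs we prove that the question is undecidable and that the known necessary condition is not sufficient. We also prove that every digraph template consisting of trees has a right adjoint, and that this fails for general relational structures.

## 1. Introduction

All structures are finite, and loops are allowed. A *graph* is a symmetric digraph. Outside Section 6, a *tree* is a nonempty oriented tree. We write A → B if there is a homomorphism from A to B, and A ↔ B if there are homomorphisms both ways.

A *Pultr template* consists of digraphs P ≠ ∅ and Q and homomorphisms ε₁, ε₂: P → Q. It defines two functors.

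- The *central* functor Γ sends A to the digraph on Hom(P,A) with an arc (gε₁, gε₂) for each g: Q → A.
- The *left* functor Λ replaces each vertex by a copy of P and each arc by a copy of Q, glued along ε₁ and ε₂.

Pultr [Pu] showed that Λ(X) → A if and only if X → Γ(A). We say that Γ *has a right adjoint* if for every H there is an Ω(H) such that

Γ(A) → H ⇔ A → Ω(H) for all A.

In a *graph template*, P and Q are graphs, Q has an automorphism q with qε₁ = ε₂ and qε₂ = ε₁, and A and H range over graphs.

Right adjoints yield multiplicative graphs [T] and reductions between promise constraint satisfaction problems [KOWZ]. Foniok and Tardif [FT13, Problem 10.1] asked for which templates they exist, noting that the problem "is open in both the directed and the undirected case".

### Previous results

For graphs and odd k, the walk power G⁽ᵏ⁾, which joins the ends of every walk of length k, has a right adjoint. This is due to Tardif [T] for k = 3 and to Hajiabolhassan and Taherkhani [HT] in general.

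For digraphs, Foniok and Tardif [FT15, Theorem 2.5] proved that a right adjoint can exist only under the following *tree condition*: for every tree T, the digraph Λ(T) is homomorphically equivalent to a tree. They constructed right adjoints when Q is a tree and P is a vertex or an arc.

Dalmau, Krokhin and Opršal [DKO] extended these constructions to relational structures, and to tree templates in which the copies of P in Q share at most one vertex. Further examples arise by composition, and [CDO] treats certain Datalog programs. Both [FT15] and [DKO] leave open whether the tree condition is sufficient.

### New results

**Theorem A.** If P and Q are trees, then the digraph functor Γ has a right adjoint, for arbitrary ε₁ and ε₂.

**Theorem B.** The tree condition is not sufficient.

1. The exponential functor A ↦ A^{K₃} on digraphs satisfies it and has no right adjoint.
2. There is a relational template consisting of trees and injective maps whose central functor has no right adjoint.

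**Theorem C.** It is undecidable whether the central functor of a digraph template has a right adjoint. The tree condition is also undecidable. Both statements hold even when P is two isolated vertices and Q is a disjoint union of two trees.

For a graph template, put b(u,v) = dist_Q(ε₁u, ε₂v) for u,v ∈ P. This function is symmetric because of q. Call u *odd* if b(u,u) is finite and odd.

**Theorem D.** Consider a graph template. If Q is not bipartite, then Γ has no right adjoint. Suppose that Q is bipartite.

If no vertex is odd, then Γ(G) has a loop whenever G has an edge, and Γ has a right adjoint.

Otherwise let k be the least value of b(u,u) over odd u. Call an odd vertex u *tight* if b(u,v) = k for some v. Then Γ has a right adjoint if and only if

- (i) b(u,v) ≥ k for all odd u and all v, and
- (ii) there are no tight u, u′ with dist_Q(ε₁u, ε₁u′) finite and odd.

In that case Γ(G) ↔ G⁽ᵏ⁾ for every graph G with an edge.

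### Method

A related construction appears in Parker's treatment of exponentiability for relational structures [Pa, Definitions 4.2 and 5.6]. He builds right adjoints over a base as explicit partial products in the sense of [DT]. A point of a partial product is a pair (j,z), where z is a point of the base and j is a homomorphism defined on the fibre over z.

To prove Theorem A we likewise work over an arbitrary base, and use similar pairs as the colours of a new colouring problem on a smaller tree. The simplest partial products, the exponentials, give Theorem B(1). Theorems C and D need further arguments.

## 2. Two tools

We use the sparse incomparability theorem [NR, FV]: if G ↛ H, then for every g there is a G′ of girth greater than g with G′ → G and G′ ↛ H. It holds for graphs and for digraphs. Loops count as cycles, and for digraphs girth is measured in the underlying multigraph. Applying the theorem to Ω(H) gives the following.

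**Lemma 1.** Suppose that Γ has a right adjoint. If Γ(G′) → H for all G′ → G of sufficiently large girth, then Γ(G) → H.

**Lemma 2.** The pushout of homomorphisms of trees Y₁ ← P → Y₂ is a tree.

*Proof.* Identifying the two images of one vertex of P gives a tree. Now traverse P. Each further nontrivial identification merges two out-neighbours, or two in-neighbours, of one vertex. This turns a tree into a tree. ∎

## 3. Proof of Theorem A

A *problem* consists of a tree P, a *base* digraph D, a finite set C of colours, and finitely many constraints. A *constraint* of arity r ∈ {0,1,2} consists of a tree Y, homomorphisms η₁,…,η_r: P → Y, and a relation R_θ ⊆ Cʳ for each θ: Y → D.

A *solution* on A is a homomorphism λ: A → D together with a map c: Hom(P,A) → C such that

(c(gη₁),…,c(gη_r)) ∈ R_{λg}

for every constraint and every g: Y → A. Thus a nullary constraint just forbids some values of λg.

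Problems are *equivalent* if they are solvable on the same digraphs. A problem is *representable* if, for some Ω, it is solvable on A exactly when A → Ω.

A *list constraint* is a unary constraint with Y = P and η₁ = id. We write it as c(h) ∈ U_{λh}. A problem is *normal* if its constraints are one list constraint and one binary constraint (Q,ε₁,ε₂,R).

The condition Γ(A) → H is a normal problem whose base is a loop. It therefore suffices to prove that **every normal problem is representable**.

### Step 1: pruning

Let y be a leaf of a constraint tree Y, with neighbour y′, and suppose that y lies outside the images of the η_i. We can delete y at the cost of changing the base.

Let D⁺ have as vertices the triples (d,I⁺,I⁻), where I⁺ and I⁻ are sets of out-neighbours and in-neighbours of d in D. Put an arc from (d,I⁺,I⁻) to (e,J⁺,J⁻) when e ∈ I⁺ and d ∈ J⁻. Let π: D⁺ → D be the projection. Every λ: A → D has the lift

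x ↦ (λx, λ(N⁺(x)), λ(N⁻(x))),

and in any other lift the two sets contain these ones.

Pull the other constraints back along π. For θ: Y−y → D⁺, take as the new relation the intersection of the R_{θ′}, where θ′ ranges over the extensions of πθ that send y into the set I⁺ of θ(y′). If the arc points from y to y′, use I⁻ instead. The description of the lifts shows that the new problem is equivalent to the old one.

This has two consequences.

- A unary constraint with injective η₁ can be reduced to a list constraint. Several list constraints can then be intersected.
- A nullary constraint can be reduced to one on a single vertex, and then removed by deleting vertices of the base. In particular, a problem with one colour and only nullary constraints is representable.

### Step 2: two terminal cases

For a tree Y and θ: Y → D, call (Y,θ) *bad* if θ is not part of a solution on Y. Suppose there is a bound n with the following property: whenever λ: A → D is not part of a solution, there is a g: Y → A with |Y| ≤ n and (Y,λg) bad.

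Solutions pull back along homomorphisms. The problem is therefore equivalent to the finitely many nullary constraints that forbid these bad pairs, so it is representable. Such a bound exists in two cases.

**(a) All constraints are unary.** If λ is not part of a solution, then some h: P → A has no admissible colour. For each colour, choose a constraint and a map g with gη₁ = h that exclude it. Glue the chosen trees along P. By Lemma 2 this gives a bad tree of bounded size mapping to A.

**(b) The problem is normal and ε₁, ε₂ are isomorphisms.** We may assume that Q = P, ε₁ = id and ε₂ = φ. For fixed λ, the problem splits over the orbits {hφⁱ}.

Suppose that the orbit of h has size r and cannot be coloured. Then h factors as gρ, where ρ: P → Y = P/⟨φʳ⟩ is the quotient map. An automorphism of an oriented tree fixes a vertex, so Y is a tree. Composition with g maps the orbit of ρ bijectively onto the orbit of h and matches their constraints. Hence (Y,λg) is bad.

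### Step 3: partial-product colours

We treat a general normal problem by induction on the number |Q| of vertices of Q. Let P_i be the image of ε_i. By Step 1 we may assume that every leaf of Q lies in P₁ ∪ P₂.

Write Q = Y₁ ∪ Y₂ with subtrees Y_i ⊇ P_i and S = Y₁ ∩ Y₂, as follows. If P₁ and P₂ meet, take Y_i = P_i. Otherwise cut Q at a vertex of the path joining them, so that S is one vertex. In both cases, a homomorphism on Q is the same as a pair of homomorphisms on Y₁ and Y₂ that agree on S.

For α: S → D, let the *fibre* F_i(α) be the set of extensions of α to Y_i. A *new colour* is a pair (j,α), where j = (j₁,j₂) consists of maps j_i: F_i(α) → 2^C such that

j₁(θ₁) × j₂(θ₂) ⊆ R_{θ₁∪θ₂} for all θ₁ ∈ F₁(α) and θ₂ ∈ F₂(α).

Fix λ and c. We claim that the binary constraint holds if and only if each s: S → A can be given a new colour (j[s], λs) such that

(∗) c(gε_i) ∈ j[g|S]_i(λg) for i = 1,2 and all g: Y_i → A.

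Condition (∗) clearly implies the constraint. Conversely, put

j[s]_i(θ) = {c(gε_i) : g: Y_i → A, g|S = s, λg = θ}.

This defines a new colour, because any two extensions of s, one to Y₁ and one to Y₂, glue to a homomorphism on Q.

Suppose first that P₁ and P₂ are disjoint. Then new colours are assigned to vertices of A. Take the new colours as the vertices of a new base, with arcs pulled back from D. Now (∗) consists of unary constraints, and Step 2(a) applies.

### Step 4: eliminating the old colours

Suppose that P₁ and P₂ meet. Since ε_i: P → P_i is onto, each h: P → A factors through it in at most one way. Let Q′ be the pushout of P₁ ← P → P₂, with maps κ_i: P_i → Q′. It is a tree, and h factors through both ε_i exactly when it factors through Q′.

Given λ and the new colours, the values c(h) can be chosen independently. They can satisfy the lists and (∗) exactly when the following hold.

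1. U_{λh} ≠ ∅ for every h: P → A.
2. U_{λgε_i} meets j[g|S]_i(λg), for i = 1,2 and every g: P_i → A.
3. For every g: Q′ → A, writing g_i = gκ_i, the three sets U_{λg₁ε₁}, j[g₁|S]₁(λg₁) and j[g₂|S]₂(λg₂) have a common element.

These are nullary, unary and binary constraints of a problem with S in place of P. We add the list constraint that the colour of s has second component λs. The unary constraints have injective maps. By Step 1 we obtain an equivalent normal problem whose binary constraint has tree Q′ and maps κ₁|S and κ₂|S.

The maps κ_i are onto, so |Q′| ≤ |P_i| ≤ |Q|. If |Q′| < |Q|, induction applies. Otherwise S = P₁ = P₂ = Q and both κ_i are isomorphisms, so Step 2(b) applies. ∎

## 4. Proof of Theorem B

**Part 1.** The vertices of A^{K₃} are triples of vertices of A, with a → b when a_i → b_j for all i ≠ j. This is a central Pultr functor with Λ(X) = X × K₃. Every tree T maps to K₃, so Λ(T) ↔ T and the tree condition holds.

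Let A → K₃ have girth greater than 4. If z → a → b in A^{K₃}, then any two coordinates of a have a common in-neighbour and a common out-neighbour in A. The girth forces them to be equal, so a is constant.

The constant triples induce a copy of A, which is 3-colourable. Every other triple lacks in-neighbours or lacks out-neighbours, and one further colour suffices for each kind. Thus A^{K₃} → K₅.

If there were a right adjoint, Lemma 1 would give K₃^{K₃} → K₅. But the identity of K₃ carries a loop.

**Part 2.** A relational template has, for each r-ary output symbol R, a structure Q_R with r maps from P. These define the relation R on Hom(P,A) as before.

Our input structures are digraphs with unary marks Z, L and M. Let P have arcs v → p, v → q and q → r. Write homomorphisms from P as tuples (p,v,q,r). There are three output symbols.

- I is unary, and Q_I is P with p and r marked Z.
- J is unary, and Q_J is P with p and r marked M.
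- R is 4-ary. Its tree is P together with arcs v → p′ → x and q → r′ → y, where x and y are marked L. The four embeddings are (p,v,q,r), (p,v,p′,x), (r,q,r′,y) and (p′,v,q,r′).

Let B have domain {0,1}, with I = {1}, J = {0} and R = {0,1}⁴ ∖ {(1,1,1,0)}.

Let T₀ be one vertex marked Z. For n ≥ 1, let T_n consist of a root with arcs to the roots of copies of T₀,…,T_{n−1}, the last of these roots being marked L. The root of a copy of T_n has *rank* n.

For m,n < N, form A_{m,n} from T_{N+1} as follows. Attach an extra copy of T_m as a child of the root. Attach an extra copy of T_n as a child of the vertex of rank N. Mark the two new roots M.

*Claim: Γ(A_{m,n}) → B if and only if m ≠ n.*

If m ≠ n, send (p,v,q,r) to 1 exactly when p and r have equal rank. This preserves I and J. It preserves R because a child marked L has rank one less than its parent.

Conversely, every homomorphism to B takes the value 1 whenever the first and last entries have equal rank. For rank 0 this follows from I. For a tuple (p′,v,q,r′) with rank i+1, choose children p of v and r of q of rank i, and let x, y be the L-children of p′, r′. The first three tuples in the definition of R have value 1 by induction, so the fourth does too. If m = n, this contradicts J. The claim follows.

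Suppose that Ω(B) exists. For each n, consider the set of possible images in Ω(B) of the root of T_n, with that root marked M. For large N, two indices m ≠ n below N give the same set. A homomorphism A_{m,n} → Ω(B) can then be changed into one from A_{m,m}, contradicting the claim. ∎

A non-regularity obstruction of this general kind is used for recursive Datalog programs in [CDO].

## 5. Proof of Theorem C

### 5.1 Codes and rule systems

A *pattern* is a word u over {+,−}. A *u-walk* traverses arcs forwards or backwards as u prescribes. Write ū for the pattern of the reversed walk, and ∅ for the empty pattern.

We use the standard coding by oriented paths (see [HN]). Given marks 1,…,h−2, put Z_a = +^{a+1} − +^{h−a}. A *marked graph* is a simple graph whose vertices carry sets of marks. A *code* of it is obtained by replacing each edge xy by x → e ← y and attaching at x one or more new paths of pattern Z_a for each mark a of x.

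**(F1)** In a code, every Z_a-walk runs along an attached Z_a-path from base to tip.

Indeed, put the original vertices at level 0 and let arcs raise the level by one. All levels lie in [0,h]. A Z_a-walk must start at level 0, never return there, and end at a tip. So it stays in one attached path, and since the lengths agree it equals that path.

Two original vertices with a common out-neighbour are equal or adjacent. With (F1) this gives:

**(F2)** Suppose every vertex of G has a mark. A code of G maps to a code of G′ if and only if some mark-preserving map from G to G′ sends adjacent vertices to equal or adjacent vertices.

A *rule system* Φ consists of a finite set Σ of states and finitely many rules (s,u,t), with s,t ∈ Σ and u a pattern. The digraph Φ(X) has vertex set V(X) × Σ. It has an arc (x,s) → (y,t) whenever there are a rule (s,u,t) and a u-walk from x to y.

**Lemma 3.** From Φ one can compute two templates, each with P a single vertex and Q a tree, such that for every nonempty X without isolated vertices,

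Λ₂(X) → Λ₁(X) ⇔ X → Φ(X), and Λ₁(X) ↛ Λ₂(X).

*Proof.* Let Σ′ = {s′ : s ∈ Σ} be a disjoint copy of Σ. We build an undirected tree M₁ whose vertices have types. Start with a path of four vertices, of types hub, α, β, hub. At both hubs, for each p ∈ Σ ∪ Σ′, attach a path with two new vertices, of types gate_p and park_p in that order.

Let M₁(X) be obtained by replacing each arc of X by M₁, with the hubs as its ends and α next to the tail. Let Park be the set of all types park_p.

A *lazy walk* may stay in place at any step. It *obeys* a sequence of lists of types if its successive vertices have types in the successive lists.

The *trip* from p to r along a pattern u is the following sequence of types: first gate_p, hub; then α, β, hub for each + of u and β, α, hub for each −, in order; finally gate_r. Its *window* is the sequence of lists obtained by replacing each type τ by {τ} ∪ Park and appending the list Park.

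Consider a lazy walk that starts at a parking vertex over x ∈ V(X) and then obeys this window. Parking vertices are adjacent only to their own gates, and consecutive types in a trip differ. So once the walk reaches a hub, it must complete the trip. The possible outcomes are therefore exactly these:

- it ends where it started; or
- it started at type park_p, and ends at an arbitrary vertex of type park_r over the end of a u-walk from x.

Define the lists L₀,…,L_n by concatenating:

1. the list {park_s : s ∈ Σ};
2. for each rule (s,u,t), the window from s to t′ along u;
3. the list {park_p : p ∈ Σ′};
4. for each t ∈ Σ, the window from t′ to t along ∅;
5. the first list again.

An obedient walk completes exactly one trip in part 2 and exactly one in part 4. Hence it can join a given park_s vertex over x to a given park_t vertex over y if and only if (x,s) → (y,t) in Φ(X).

Give a vertex of M₁ the mark μ_i when its type is in L_i, and give every vertex a further mark μ. Let M₂ be a path with vertices marked μ₀,…,μ_n in order. Let Q₁ and Q₂ be codes of M₁ and M₂. Their distinguished vertices are the two hubs and the two ends, respectively.

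By (F2), a homomorphism Λ₂(X) → Λ₁(X) amounts to a choice of a parking vertex for each vertex of X and an obedient walk for each arc. Such a choice exists exactly when X → Φ(X). The mark μ excludes a homomorphism in the other direction. ∎

### 5.2 Counter programs

A *program* is a digraph N without loops or 2-cycles, with a source **in** and a different sink **out**. For each of finitely many counters i, it has increments δ_i: V(N) → {−1,0,1} and a set K_i of test vertices containing **in**.

A *run* is a directed walk a₀,…,a_m from **in** to **out**. Put c_i(j) = δ_i(a₁) + … + δ_i(a_j). The run is *valid* if c_i(j) = 0 whenever a_j ∈ K_i.

The existence of a valid run is undecidable, by reduction from the halting problem for two-counter machines [M]. Replace each conditional instruction by a choice between a zero test and a decrement. After each decrement of a counter x, use a third counter y as follows:

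- repeat "decrease x, increase y" any number of times, then test x = 0;
- repeat "increase x, decrease y" any number of times, then test y = 0.

This can be completed exactly when x ≥ 0, and it restores both counters. Subdividing arcs by idle vertices removes loops and 2-cycles.

**Lemma 4.** From a program N one can compute a rule system Φ with these properties.

- If N has no valid run, then X → Φ(X) for every digraph X.
- If N has a valid run, then W ↛ Φ(W) for some tree W with an arc.

The proof lets an incorrect zero test create a shortcut. This idea comes from undecidability proofs for weighted automata [ABK].

*Proof.* Use V(N) as the set of marks. A vertex of an arbitrary digraph *has mark a* if a Z_a-walk starts there. Let [a] be the pattern Z_a followed by its reversal. Every vertex with mark a has a closed [a]-walk. By (F1), in a code these are the only [a]-walks.

In a rule, each symbol ∗ stands for either sign, independently.

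**An auxiliary system Ψ.** Its states are go, stop, the pairs (i,σ) with i a counter and σ = ±1, and the fresh states introduced below. Put s_{iσ}(a) = go if a ∈ K_i, and s_{iσ}(a) = (i,σ) otherwise. The rules are:

- (R1) (go, ∗, go) and (go, ∅, stop).
- (R2) (go, [a]∗∗[b], go) if neither ab nor ba is an arc of N. Also (go, [a]∗∗[b]∗∗[c], go) if ab and cb are arcs of N.
- (R3) For each arc ab of N and each (i,σ), a chain of ℓ = 2 + σδ_i(b) rules from s_{iσ}(a) to s_{iσ}(b) through ℓ−1 fresh states. The first rule has pattern [a]∗∗[b], and the others have pattern ∅.
- (R4) The rules (s,∅,s) for all s, and the reverse (t,ū,s) of each rule (s,u,t) above.

Thus Ψ(X) is a graph with a loop at every vertex. Give an arc of X *weight* 1 if it has a marked end, and weight 2 otherwise.

*Claim 1. Suppose that N has no valid run, that no vertex of X has two marks, and that no arc of X has both ends marked. Let x₀,…,x_n be a path of weight w, with any orientation, from a vertex marked **in** to one marked **out**. Then (x₀,go) and (x_n,stop) are at distance at most w in Ψ(X).*

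Rule (R1) gives a walk of length n+1. We may therefore assume that w = n, and we must save one step. All arcs of the path have weight 1, so n = 2m and exactly the vertices x_{2j} are marked. Let their marks be a_j.

If a₀,…,a_m is not a run, take the first j for which a_j a_{j+1} is not an arc. If a_{j+1}a_j is not an arc either, the first rule of (R2) applies. Otherwise j ≥ 1, because **in** is a source, and the second rule applies to a_{j−1}, a_j, a_{j+1}. Either rule saves a step.

If it is a run, then c_i(j) ≠ 0 for some i and j with a_j ∈ K_i. Choose σ with σc_i(j) < 0. The chains (R3) lead from (x₀,go) to (x_{2j},go) in 2j + σc_i(j) < 2j steps. This proves Claim 1.

For a valid run a₀,…,a_m, let W be a code of the path with these marks. Its spine is x₀ → x₁ ← x₂ → … ← x_{2m}, where x_{2j} has mark a_j.

*Claim 2. The distance from (x₀,go) to (x_{2m},stop) in Ψ(W) is at least 2m+1.*

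Put pos(x_t) = t and extend pos constantly along the attached paths. Define a potential by

π(x,go) = pos(x), π(x,stop) = pos(x)+1, π(x_{2j},(i,σ)) = 2j + σc_i(j),

and put π(x,(i,σ)) = 0 for unmarked x. For the r-th fresh state t of a chain of length ℓ ending in s_{iσ}(b), put π(x,t) = π(x,s_{iσ}(b)) − (ℓ−r).

Validity of the run gives π(x_{2j}, s_{iσ}(a_j)) = 2j + σc_i(j) for every j.

An [a]∗∗[b]-walk in W joins equal or consecutive marked vertices. Since N has no loops or 2-cycles, the walk moves forwards if ab is an arc, moves backwards if ba is an arc, and is closed otherwise. So (R2) contributes only loops.

The first rule of a chain applies only from some x_{2j−2} to x_{2j}, and changes π by ℓ − (ℓ−1) = 1. All other rules plainly change π by at most 1. This proves Claim 2.

**The system Φ.** Consider the suffixes of the words Z_a. Let D have as vertices the sets I of such suffixes that contain the empty word. Put I → J when

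- v ∈ J implies +v ∈ I, for every suffix +v, and
- v ∈ I implies −v ∈ J, for every suffix −v.

For x ∈ V(X), let I(x) be the set of suffixes v for which a v-walk starts at x. Then x ↦ I(x) is a homomorphism X → D. By induction on the length of suffixes, every homomorphism λ: X → D satisfies λ(x) ⊇ I(x). Say that I *has mark a* if Z_a ∈ I.

The states of Φ are ⊥ and the pairs (I,s), with s a state of Ψ, subject to two restrictions: s = go if I has mark **in**, and s = stop if I has mark **out**. Let t_I be the pattern [**in**] in the first case, [**out**] in the second, and ∅ otherwise. The rules are:

- ((I,s), t_I u t_J, (J,s′)) whenever I → J and (s,u,s′) is a rule of Ψ.
- ((I,s), u₁u₂, (J,s′)) whenever I → J, neither I nor J has a mark, and (s,u₁,s″) and (s″,u₂,s′) are rules of Ψ.
- (⊥, [a][b], ⊥) for a ≠ b, and (⊥, [a]∗[b]∗, ⊥) for all a and b.

Suppose that N has no valid run. To show X → Φ(X), we may assume that X is connected. If a vertex has two marks or an arc has both ends marked, then Φ(X) has a loop and we are done. Otherwise it suffices to find a map f: V(X) → V(Ψ(X)) such that:

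- the ends of an arc of weight w go to vertices at distance at most w;
- each vertex marked **in** goes to some (y,go) with y marked **in**;
- each vertex marked **out** goes to some (y,stop) with y marked **out**.

Indeed, if f(x) = (y,s), then x ↦ (y,(I(x),s)) is a homomorphism X → Φ(X).

If one of the marks **in**, **out** is absent, a suitable constant f works. Otherwise let ρ(x) be the weighted distance, ignoring orientation, from the set of vertices marked **in**. Let w be the least value of ρ on a vertex marked **out**. Claim 1, padded with loops, gives a walk γ(0),…,γ(w). Take f(x) = γ(min(ρ(x),w)).

Now suppose that N has a valid run and that W → Φ(W). The vertices with state ⊥ are isolated in Φ(W), so they are not used. The components I then form a homomorphism W → D, and hence the set assigned to x_{2j} has mark a_j. Every spine arc therefore uses a rule of the first kind.

The t_I-walks in W are closed, so the spine yields a walk of length 2m in Ψ(W). Only x₀ has mark **in** and only x_{2m} has mark **out**. So the walk joins (x₀,go) to (x_{2m},stop), contradicting Claim 2. ∎

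### 5.3 The reduction

Given N, apply Lemmas 4 and 3 and take the disjoint union of the two templates. Its left functor is Λ(X) = Λ₁(X) ⊔ Λ₂(X).

If N has no valid run, then Λ(X) ↔ Λ₁(X) for all X. (Isolated vertices of X contribute only isolated vertices.) Pultr's adjunction gives Γ(A) ↔ Γ₁(A) for all A. So Γ has a right adjoint by Theorem A, and the tree condition holds.

If N has a valid run, then Λ(W) has two components, neither of which maps to the other. It is not equivalent to any connected digraph. So the tree condition fails and there is no right adjoint. ∎

## 6. Proof of Theorem D

If Q is not bipartite, it maps to no graph G′ of large girth, so Γ(G′) → K₁. But Γ(Q) has an edge. Lemma 1 therefore excludes a right adjoint. From now on Q is bipartite.

Call a component C of Q *odd* if it contains ε₁u for an odd u. Then q preserves C and exchanges its two sides. Hence P_C = ε₁⁻¹(C) = ε₂⁻¹(C) consists of odd vertices.

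The remaining components have a proper 2-colouring c with cε₁ = cε₂. Indeed, such a component that meets ε₁P ∪ ε₂P is either preserved by q together with its sides, or exchanged with another component. In the latter case we transport its colouring by q. Whenever we map Q to a graph with an edge, we send all these components to one fixed edge using c.

If there is no odd component, this shows that Γ(G) has a loop whenever G has an edge. Take Ω(H) = H if H has a loop. Otherwise take Ω(H) = K₁ if Γ(K₁) → H, and Ω(H) = ∅ if not.

Assume now that odd components exist.

### 6.1 Sufficiency

Evaluation at a vertex u with b(u,u) = k gives Γ(G) → G⁽ᵏ⁾.

Assume (i) and (ii), and let C be an odd component. Split P_C into P⁰ and P¹ according to the side of ε₁u, with all tight vertices in P⁰. Prescribe

ρ₀ = −1, 0, k, k+1 on ε₁P¹, ε₁P⁰, ε₂P⁰, ε₂P¹, respectively.

By (i), (ii) and parity, b is at least k on P⁰ × P⁰, at least k+1 on P⁰ × P¹, and at least k+2 on P¹ × P¹. So ρ₀ is well defined and 1-Lipschitz, and its parity records the side of C. Therefore

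ρ(z) = min_y (ρ₀(y) + dist(y,z))

extends ρ₀ to a homomorphism from C to the infinite path ℤ. Folding values above k+1 onto {k,k+1}, we may take its range to be {−1,…,k+1}.

Let G have an edge. We may discard its isolated vertices. Choose a neighbour x* of each vertex x. On each P_C let f_x take the value x on P⁰ and x* on P¹.

A walk x = x₀,…,x_k = y extends by x₋₁ = x* and x_{k+1} = y*. The map z ↦ x_{ρ(z)} then shows that f_x and f_y are adjacent. Thus G⁽ᵏ⁾ → Γ(G).

For edgeless G, both Γ(G) and G⁽ᵏ⁾ are edgeless. So the right adjoint from [HT] serves for every H ≠ ∅. Finally, take Ω(∅) = K₁ if P has an edge, and Ω(∅) = ∅ otherwise.

### 6.2 Three lemmas

Let L be obtained from Q by identifying ε₁u with ε₂u for all u. Then Γ(L) has a loop.

**Lemma 5.** Every odd closed walk in L has length at least k.

*Proof.* Put Z = ε₁P ∪ ε₂P. The identified sets are {z,qz} with z ∈ Z. Since Q is bipartite, the walk meets the image of Z. Cut it at these visits and lift the pieces to Q.

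Replacing pieces by their q-images where necessary, we can concatenate them to a walk of the same length from some z ∈ Z to z or qz. The length is odd, so the walk joins ε₁u and ε₂u for an odd u. ∎

**Lemma 6.** Let z₀,…,z_m and z′₀,…,z′_m be paths in an undirected tree, with m ≥ 1. Suppose that d(z_i,z′_i) ≥ k and (z′_i,z′_{i+1}) ≠ (z_{i+1},z_i) for all i. Then:

- (a) max{d(z₀,z′_m), d(z_m,z′₀)} > k.
- (b) If d(z₀,z′₀) = d(z_m,z′_m) = k, then z₁ or z′₁ lies on the path from z₀ to z′₀.

*Proof.* The distance between corresponding vertices of two equally long paths in a tree is a convex function of the index [BH, II.2.2].

In (b), convexity gives d(z₁,z′₁) ≤ k. If the conclusion failed, this distance would be k+2.

If (a) fails, convexity gives d(z_i,z′_{m−i}) ≤ k for all i.

Suppose that m is odd, and let st and s′t′ be the middle edges. Then d(s,t′) and d(t,s′) are at most k ≤ d(s,s′). So t and t′ lie on the path from s to s′. If that path has length at least 2, then d(t,t′) = d(s,t′) − 1 < k. If it has length 1, then (s′,t′) = (t,s). Both are excluded.

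Suppose that m is even, and let s,x,t and s′,x′,t′ be the middle triples. Then d(x,x′) = k. The path from x to x′ contains one of s, t′ and one of t, s′. It contains at most one of s, t and at most one of s′, t′. By symmetry we may assume that it contains s and s′. Then k ≤ d(s,s′) = |k−2|. So k = 1 and (s′,x′) = (x,s), which is excluded. ∎

Say that two ordered edges of a graph, possibly equal, *conflict* if some walk of length k begins with one of them and ends at the first vertex of the other.

**Lemma 7.** Assume (i). For each n ≥ 2 there is a graph H_n such that K_n → Γ(H_n) and the ordered edges of H_n can be coloured with O(log n) colours with no conflict inside a colour class.

*Proof.* Take branch vertices 0,…,n−1. For i < j, join i to j by a path R_{ij} = r₀,…,r_k, and call its last edge *twisted*. Add an untwisted loop at every vertex.

The graph H_n has vertices (r,c) with c ∈ ℤ₂. Each twisted edge rr′ joins (r,c) to (r′,c), and each untwisted edge rr′ joins (r,c) to (r′,c+1).

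Fix a proper colouring side: Q → ℤ₂, and put f_i(u) = (i, side(ε₁u)) for odd u. For i < j and z in an odd component, let t = min(k, dist(z,ε₁P)). Send z to (r_t, side(z)) if t < k, and to (r_k, side(z)+1) if t = k. This is a homomorphism, and by (i) it restricts to f_i and f_j. So K_n → Γ(H_n).

For an ordered edge e, choose a path R_{ij} containing its projection. If the first vertex of e is (r_t,c), give e the colour (t,c,β), where β is the highest binary digit in which i and j differ.

Suppose that e and e′ have the same colour, with chosen paths R_{ij} and R_{i′j′}. Suppose that a walk of length k begins with e and ends at the first vertex of e′. Its ends have the same coordinate c and k is odd. So its projection ω traverses twisted edges an odd number of times.

After its first step ω has length k−1, so this part meets at most one branch vertex. Hence ω lies in the subdivided star centred at some p ∈ {i,j} ∩ {i′,j′}. Digit β is 0 in i and i′, and 1 in j and j′. So p = i = i′ or p = j = j′.

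The ends of ω have the same position t, so the paths from p to them contain equally many twisted edges. The star is a tree apart from untwisted loops. So ω traverses twisted edges an even number of times, a contradiction. ∎

### 6.3 Necessity

Suppose that Γ has a right adjoint. Let C be an odd component. Let G′ have girth greater than 2|Q|, and fix a homomorphism G′ → L and a linear order on V(G′).

For every g: Q → G′, the image g(C) is a tree whose paths are the unique shortest paths in G′ between their ends. So for each non-isolated vertex f of Γ(G′) and all u,v ∈ P_C, there is a unique shortest path f[u,v] from f(u) to f(v). Its length is less than |Q|.

The *label* of f records, for each of these paths, its length, the images of its vertices in L, and which of its steps increase in the linear order. The number of labels is bounded in terms of the template alone.

Let f and f′ be adjacent, as witnessed by g, and suppose that they have the same label. The paths f[u,v] and f′[u,v] lie in the tree g(C). Corresponding vertices are at odd distance, because u is odd, and they have the same image in L. By Lemma 5 their distance is at least k. The order data exclude reversed edges. Thus Lemma 6 applies whenever these paths have positive length.

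We also have

d(f(u),f′(v)) ≤ b(u,v) and d(f(v),f′(u)) ≤ b(u,v).

If b(u,v) ≤ k, then Lemma 6(a) forces both paths to have length zero. Consequently,

(†) b(u,v) ≤ k implies b(u,v) = d(f(u),f′(u)) = k.

**Suppose that (i) fails**, and choose C where it fails. By (†), adjacent vertices never have the same label. So Γ(G′) has bounded chromatic number for all G′ → L of large girth. Lemma 1 now gives a proper colouring of Γ(L), which has a loop. This is a contradiction.

**Suppose that (i) holds and (ii) fails**, for tight vertices u,u′ ∈ P_C. The path f[u,u′] has odd length. Let e(f) be its first ordered edge. If f and f′ are adjacent with the same label, then (†) gives

d(f(u),f′(u)) = d(f(u′),f′(u′)) = k.

By Lemma 6(b), the edges e(f) and e(f′) conflict.

Now let G′ → L × H_n have large girth. Colour each non-isolated f by its label together with the colour of the image of e(f) in H_n. Homomorphisms preserve conflicts, so this properly colours Γ(G′) with O(log n) colours. By Lemma 1, the chromatic number of Γ(L × H_n) is O(log n).

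On the other hand, Γ preserves products and Γ(L) has a loop. Hence

K_n → Γ(L) × Γ(H_n) ≅ Γ(L × H_n).

This is a contradiction for large n. ∎
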